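# Orthogonal polynomials with complex varying quartic weight at the critical point $t=\frac14$: arbitrary contours, the second Painlevé equation and its poles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the monic polynomials orthogonal with respect to $\exp[-N(\frac12z^2+\frac14tz^4)]$ on a cross of four rays with complex weights (traffics). Bertola and Tovbis described the full scaling neighborhoods, poles included, of the Painlevé I critical points $t_0=-\frac1{12}$ and $t_1=\frac1{15}$. They left open the third critical point, $t_2=\frac14$. We treat this point for all traffics that are nonzero on the critical support.

A) We express the Hankel determinants, the polynomials and the recurrence coefficients through a Painlevé II transcendent, whose parameter $\theta$ is fixed by the ratio of two traffics.

B) The formulas are uniform on compact sets of the complex scaling variable. There is no restriction on the rate of approach to a pole or to a zero of the determinant.

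C) We find the spikes of the recurrence coefficients. Their width in $t$ is $N^{-1+\frac23|\Re\theta|}$, so the exponent depends on the contour. For $\Re\theta=\frac12$ the transcendent enters the leading order.

## 1. Introduction and main results

Let $f(z,t)=\frac12z^2+\frac14tz^4$ with $\Re t>0$, and let $\Omega_k=i^{k-1}\mathbb R_+$, $k=1,\dots,4$. The rays $\Omega_1,\Omega_2$ point away from the origin and $\Omega_3,\Omega_4$ point towards it. Complex traffics $\varrho_k$ define the pairing

$$\langle P,Q\rangle=\sum_{k=1}^4\varrho_k\int_{\Omega_k}P(z)Q(z)e^{-Nf(z,t)}dz,\qquad \varrho_1+\varrho_2=\varrho_3+\varrho_4. \tag{1.1}$$

The Hankel determinants $\Delta_n(t)=\det[\langle z^k,z^l\rangle]_{k,l=0}^{n-1}$ are holomorphic in $t$. A unique monic orthogonal polynomial $\pi_n$ of degree $n$ exists exactly when $\Delta_n\ne0$. The square norms and recurrence coefficients are given by

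$$\mathbf h_n=\frac{\Delta_{n+1}}{\Delta_n},\qquad \pi_{n+1}=(z-\beta_n)\pi_n-\alpha_n\pi_{n-1},\qquad \alpha_n=\frac{\Delta_{n+1}\Delta_{n-1}}{\Delta_n^2}.$$

Bertola and Tovbis [4] continued this problem to all $t\neq 0$ and identified the three critical points; see [5, 6] for rigorous phase diagrams. The double scaling limit at $t_0$, away from the poles of Painlevé I, is due to Fokas, Its and Kitaev [15] and to Duits and Kuijlaars [14]. The main theorems of [4] reach the poles at $t_0$ and $t_1$. There $\alpha_n$ and $\beta_n$ form spikes of width $N^{-1}$ with rational profiles, proved under a bound on the rate of approach to the blow-up points.

The point $t_2$ was deferred in [4]. A paper on it is listed in [5] as being in preparation and, to our knowledge, has not appeared. The rigorous results at $t_2$ known to us concern a single straight contour and a real scaling variable. They are those of Bleher and Its on the recurrence coefficients [7] and the partition function [8], and the extensions in [11, 12]. In that setting the transcendent is of Hastings–McLeod type and no pole is met.

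At $t_2$ the critical measure lives on $[-i\sqrt8,i\sqrt8]\subset\Omega_2\cup\Omega_4$. Both halves of this segment must carry traffic, so we assume $\varrho_2\varrho_4\ne0$. After multiplying (1.1) by a constant,

$$\varrho_2=e^{-i\pi\theta},\qquad\varrho_4=e^{i\pi\theta},\qquad-\tfrac12<\Re\theta\le\tfrac12. \tag{1.2}$$

The traffic $\varrho_3\in\mathbb C$ remains free. We set aside the single point $\vec\varrho\propto(1,-1,-1,1)$, where $\Delta_n\equiv0$ for odd $n$; it is solved exactly in Remark 6.1. The other sheets of the $t$-plane reduce to this one by relabeling the rays.

The traffics are fixed, $N\to\infty$, and

$$\varepsilon=(16N)^{-1/3},\qquad t=\tfrac14+2\varepsilon^2v,\qquad\delta=\varepsilon^{2-2|\Re\theta|}. \tag{1.3}$$

Thus $\varepsilon^2\le\delta\le\varepsilon$. The elementary factors in the asymptotics involve

$$r=\frac{1+\sqrt{1+12t}}{6t},\qquad\gamma=\frac{2-r}3,\qquad\ell=\frac{r-1}2,\qquad F=\frac38\gamma^2-\frac74\gamma .$$

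We write $z=i\sqrt r\,(\varphi+\varphi^{-1})$ with $|\varphi|>1$, and put

$$g=\ln\varphi+\frac\gamma2\varphi^{-2}+\frac{1-\gamma}4\varphi^{-4}. \tag{1.4}$$

In Section 2 the traffics determine meromorphic functions $p(v),q(v)$ with

$$p''=(v+2pq)p,\qquad q''=(v+2pq)q,\qquad p'q-pq'=\theta. \tag{1.5}$$

The function $y=p'/p$ then solves the Painlevé II equation $y''=2y^3-2vy+1-2\theta$. The tau function is defined, up to a constant factor, by

$$\tau'/\tau=H=p'q'-vpq-p^2q^2. \tag{1.6}$$

The functions $\tau,\tau p,\tau q$ are entire. The zeros of $\tau$ are simple, and they are the poles of $p$ and $q$. Set

$$u_\pm=\frac{(-1)^N}2\left(\varepsilon^{1-2\theta}p\pm\varepsilon^{1+2\theta}q\right),\qquad d_j=1+2j\varepsilon H+(-1)^ju_+, \tag{1.7}$$

and define the entire functions $\mathcal T_j=\tau d_j$ and $\mathcal W=\tau u_-$.

**Theorem 1.1.** *Fix a closed disk $K$ in the $v$-plane, $J\in\mathbb N$ and $\rho>1$. There are constants $C_N\neq0$ such that, uniformly for $v\in K$, $|j|\le J$ and $|\varphi|\ge\rho$, with $n=N+j$,*

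$$\Delta_n=C_N(2\pi)^j(i\sqrt r)^{n^2}e^{N^2F+jN\ell}\big(\mathcal T_j+O(\delta)\big), \tag{1.8}$$

$$\pi_n(z)=\frac{(i\sqrt r)^n\varphi^je^{Ng}}{\sqrt{1-\varphi^{-2}}}\left(\frac{\varphi+i}{\varphi-i}\right)^{\theta}\frac{\mathcal T_j-2i(-1)^j\mathcal W\varphi^{-1}+\mathcal T_{j+1}\varphi^{-2}+O(\delta)}{(1+\varphi^{-2})(\mathcal T_j+O(\delta))}. \tag{1.9}$$

*Consequently*

$$\begin{aligned}
\mathbf h_n&=2\pi(i\sqrt r)^{2n+1}e^{N\ell}\,\frac{\mathcal T_{j+1}+O(\delta)}{\mathcal T_j+O(\delta)},\\
\alpha_n&=-r\,\frac{(\mathcal T_{j+1}+O(\delta))(\mathcal T_{j-1}+O(\delta))}{(\mathcal T_j+O(\delta))^2},\\
\beta_n&=2\sqrt r\,(-1)^j\left[\frac{\mathcal W+O(\delta)}{\mathcal T_j+O(\delta)}+\frac{\mathcal W+O(\delta)}{\mathcal T_{j+1}+O(\delta)}\right].
\end{aligned} \tag{1.10}$$

*Every error term is holomorphic in $v$. The formulas hold on all of $K$, as identities between meromorphic functions.*

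For $|\Re\theta|<\frac12$ and $v$ away from the poles, (1.10) gives

$$\alpha_N=-2+8u_++O(\varepsilon^{2-4|\Re\theta|}),\qquad\beta_N=4\sqrt2\,u_-+O(\varepsilon^{2-4|\Re\theta|}).$$

The correction therefore has size $N^{-(1-2|\Re\theta|)/3}$. When $\theta=\varrho_3=0$, the function $p=q$ is the Hastings–McLeod solution and $\tau$ is a multiple of the Tracy–Widom distribution, in agreement with [7, 8].

We turn to the triple scaling limit. For a zero $v_p$ of $\tau$ put

$$t_p=\tfrac14+2\varepsilon^2v_p,\qquad c=\operatorname*{res}_{v_p}p\neq0,\qquad e^\chi=(-1)^Nc\,\varepsilon^{-2\theta}.$$

**Theorem 1.2.** *In cases (a) and (b), formulas (1.9) and (1.10) hold uniformly for bounded $s$, with $\mathcal T_j,\mathcal W,\delta$ replaced by $w_j,w_*,\delta_*$.*

*(a) If $\Re\theta=0$, take $t=t_p+\dfrac s{8N}$. Then*

$$w_j=s+2j+(-1)^j\cosh\chi,\qquad w_*=\sinh\chi,\qquad\delta_*=\varepsilon .$$

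*(b) If $0<\pm\Re\theta<\frac12$, take $t=t_p+\varepsilon^3e^{\pm\chi}s$. Then*

$$w_j=s+(-1)^j,\qquad w_*=\pm1,\qquad\delta_*=\varepsilon^{2|\Re\theta|}+\varepsilon^{1-2|\Re\theta|}.$$

*(c) If $\Re\theta=\frac12$, put $\eta=\frac12(-1)^N\varepsilon^{1-2\theta}$, so that $|\eta|=\frac12$. Then*

$$\alpha_N=-2\left(\frac{1-\eta p}{1+\eta p}\right)^2+O(\varepsilon),\qquad\beta_N=\frac{4\sqrt2\,\eta p}{1-\eta^2p^2}+O(\varepsilon),$$

*uniformly for bounded $v$ at which both $\tau(1\pm\eta p)$ are bounded away from zero. This includes a neighborhood of each pole of $p$.*

In case (a) the spike has the profile

$$\alpha_N\approx-2\,\frac{(s-\cosh\chi)^2-4}{(s+\cosh\chi)^2}.$$

For $\theta=0$ we have $c=\pm1$, and the profile is $-2(s-3)/(s+1)$ or its mirror image, according to the parity of $N$. For imaginary $\theta\ne0$ the number $e^\chi$ rotates with $\ln N$, and the profile keeps changing.

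In case (b) the spike has width $N^{-1+\frac23|\Re\theta|}$ and has period two in $n$, with

$$\alpha_N\approx-2\left(\frac{s-1}{s+1}\right)^2,\qquad\beta_N\approx\pm\frac{4\sqrt2\,s}{s^2-1}.$$

In case (c) the blow-up leaves the poles altogether and moves to the solutions of $\eta p=\pm1$.

**Corollary 1.3.** *Let $|\Re\theta|<\frac12$, and suppose $\tau\ne0$ on $\partial K$. For large $N$, the determinant $\Delta_{N+j}$ has one simple zero near each zero $v_p\in K$ of $\tau$, and no other zeros in $K$. This zero is at*

$$v=v_p-\varepsilon\big(2j+(-1)^j\cosh\chi\big)+O(\varepsilon^{2-4|\Re\theta|}).$$

We do not evaluate $C_N$, which cancels in (1.9) and (1.10), and we do not treat unbounded $v$.

Several ingredients come from earlier work.

- The steepest descent scheme is that of [13], and the use of a $g$-function with fixed support follows [11].
- Rational corrections of the outer parametrix are used in [3, 4].
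- A system equivalent to (1.5) was derived formally from the string equations in [9].
- The three terms $\tau,\tau p,\tau q$ in $\mathcal T_0$ are analogous to the Basor–Tracy sum for Fisher–Hartwig symbols [1].

Unlike [4], we need no parametrix at the poles. We find the asymptotics of the determinant itself on a large circle and then apply the maximum principle.

## 2. The Riemann–Hilbert problem for Painlevé II

Let $\Sigma$ consist of the two coordinate axes and the oblique rays $\arg\zeta=\pm\frac\pi6,\pm\frac{5\pi}6$. The imaginary axis is oriented downwards, and the rest from left to right. Let $\varrho$ equal $\varrho_2$ for $\Re\zeta>0$, $\varrho_4$ for $\Re\zeta<0$, $\varrho_3$ on $i\mathbb R_+$ and $\varrho_1$ on $i\mathbb R_-$. With $\Theta=\frac43\zeta^3+v\zeta$ and principal powers, put

$$\mathcal B=(\mp i\zeta)^{-\theta\sigma_3}e^{-i\Theta\sigma_3}Q_\pm\quad(\pm\Im\zeta>0),\qquad Q_+=\mathbf 1,\quad Q_-=-i\sigma_2 .$$

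**Problem 2.1.** Find $\Psi(\zeta;v)$, analytic off $\Sigma$ and continuous up to the boundary in each sector, such that $\Psi\mathcal B^{-1}=\mathbf 1+O(\zeta^{-1})$ at infinity and $\Psi_-^{-1}\Psi_+$ equals

$$\begin{pmatrix}0&\varrho\\-\varrho^{-1}&0\end{pmatrix}\text{ on }\mathbb R,\qquad\begin{pmatrix}1&\varrho\\0&1\end{pmatrix}\text{ on }i\mathbb R,\qquad\begin{pmatrix}1&0\\\varrho^{-1}&1\end{pmatrix}\text{ on the oblique rays}. \tag{2.1}$$

This is a Riemann–Hilbert problem (RHP) for the Jimbo–Miwa Lax pair [19]. By (1.2), $\mathcal B$ has the same jump as $\Psi$ on $\mathbb R$. The three jumps in the right or left half-plane multiply to $\left(\begin{smallmatrix}1&\varrho\\0&1\end{smallmatrix}\right)$. Hence, by (1.1), the product of all jumps around the origin is $\mathbf 1$.

Generic solvability is a special case of a general phenomenon [18]. We give a direct proof.

**Lemma 2.1.** *Problem 2.1 has a unique solution for $v$ outside a discrete set. The solution is meromorphic in $v$. It has a differentiable expansion $\widehat\Psi:=\Psi\mathcal B^{-1}\sim\mathbf 1+\sum_{k\ge1}\Psi_k\zeta^{-k}$, locally uniform in $v$, which persists in slightly enlarged sectors.*

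**Proof.** Let $C$ be a piecewise constant unimodular matrix with the jumps (2.1). Take as unknown $\Psi\mathcal B^{-1}$ for $|\zeta|>1$ and $\Psi C^{-1}$ for $|\zeta|<1$. This gives a normalized RHP on the unit circle and six rays. Its jump is unimodular, entire in $v$ and consistent at the intersections. It also tends to $\mathbf 1$ faster than any power in a sector around each ray.

The associated singular integral operator is Fredholm of index zero and holomorphic in $v$ [20; 16, Ch. 3]. By the analytic Fredholm theorem, it suffices to show that its kernel is trivial for some $v$.

Suppose this is false. On some disk in the $v$-plane there is then a nonzero kernel element that depends holomorphically on $v$. It is a row vector $\psi=(m_1,m_2)\mathcal B$ with the jumps (2.1), where $m_1,m_2=O(\zeta^{-1})$ have asymptotic series in $\zeta^{-1}$. The determinant with rows $\psi$ and $\partial_v\psi$ is entire in $\zeta$, and it equals

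$$2i\zeta m_1m_2+m_1\partial_vm_2-m_2\partial_vm_1=O(\zeta^{-1}).$$

It therefore vanishes. If both series were nonzero, the leading term of $2i\zeta m_1m_2$ could not cancel. So one of the two series is zero.

Suppose it is the series of $m_2$, and fix $v$ with $\psi\not\equiv0$. The operator $\partial_\zeta+i\partial_\zeta\Theta$ preserves the jumps and acts by

$$(m_1,m_2)\mapsto\big(\partial_\zeta m_1-\theta m_1/\zeta,\ \ \partial_\zeta m_2+(\theta/\zeta+2i\partial_\zeta\Theta)m_2\big).$$

It preserves the nonzero finite-dimensional space of kernel elements whose second series vanishes. It therefore has an eigenvector $e^{-i\Theta+\mu\zeta}\mathbf c$ in that space, with $\mathbf c$ piecewise constant.

The function $e^{-2i\Theta}$ grows like the exponential of $|\zeta|^3$ along some ray in each of the sectors $0<\arg\zeta<\frac\pi6$ and $-\frac\pi2<\arg\zeta<-\frac\pi6$. Boundedness of $m_2$ forces $\mathbf c=(c_1,0)$ in the first sector and $\mathbf c=(0,c_2)$ in the second. The two jumps between them give $(c_1,0)=c_2(-\varrho_2^{-1},1)$. Hence $\mathbf c=0$, a contradiction.

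If the series of $m_1$ vanishes, use $\partial_\zeta-i\partial_\zeta\Theta$ and the sectors $(-\frac\pi6,0)$ and $(\frac\pi6,\frac\pi2)$. The same argument gives $(0,c_2)=c_1(1,\varrho_2)$, and again $\mathbf c=0$. **Q.E.D.**

Since $\det\Psi=1$, we can define meromorphic functions $p,q,H$ by

$$\Psi_1=\frac1{2i}\begin{pmatrix}H&p\\-q&-H\end{pmatrix}. \tag{2.2}$$

**Lemma 2.2.** *These functions satisfy (1.5), the formula for $H$ in (1.6), and $H'=-pq$. They have the same poles. At a pole $v_p$,*

$$H\sim\frac1{v-v_p},\qquad p\sim\frac c{v-v_p},\qquad q\sim\frac{c^{-1}}{v-v_p}.$$

*Hence $\tau,\tau p,\tau q$ are entire, and the zeros of $\tau$ are simple.*

**Proof.** The jumps are constant, so Liouville's theorem gives $\partial_v\Psi=\mathcal U\Psi$ with $\mathcal U=\left(\begin{smallmatrix}-i\zeta&p\\q&i\zeta\end{smallmatrix}\right)$. Expanding $\partial_v\widehat\Psi\,\widehat\Psi^{-1}=\mathcal U+i\zeta\widehat\Psi\sigma_3\widehat\Psi^{-1}$ yields

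$$\widehat\Psi\sigma_3\widehat\Psi^{-1}=\sigma_3+[\Psi_1,\sigma_3]\zeta^{-1}-i\Psi_1'\zeta^{-2}+O(\zeta^{-3}). \tag{2.3}$$

The square of this matrix is $\mathbf 1$, which gives $H'=-pq$. Liouville's theorem and (2.3) also give $\partial_\zeta\Psi=\mathcal A\Psi$, where

$$\mathcal A=\begin{pmatrix}-i(4\zeta^2+v+2pq)&4\zeta p+2ip'\\4\zeta q-2iq'&i(4\zeta^2+v+2pq)\end{pmatrix}.$$

Compatibility of the two linear equations gives the first two equations in (1.5). The expansion of $\Psi$ shows that

$$-\det\mathcal A=-(4\zeta^2+v)^2+8i\theta\zeta+4H.$$

Comparing coefficients gives the formulas for $\theta$ and $H$.

Suppose $p$ has a pole of order $k$. Then $2pq=p''/p-v\sim k(k+1)(v-v_p)^{-2}$, so $q$ has order $k-2$ at $v_p$. Since $q''/q=p''/p$, we get $(k-2)(k-3)=k(k+1)$. Thus $k=1$ and $pq\sim(v-v_p)^{-2}$. The same argument applies to a pole of $q$, and $H'=-pq$ gives the statement on $H$. **Q.E.D.**

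**Remark 2.1.** If $\theta=0$, then $\varrho_1=\varrho_3$ and $\Psi(\zeta)=\sigma_1\Psi(-\zeta)\sigma_3$. Hence $p=q$ and $c=\pm1$.

## 3. The RHP for recurrence coefficients and Hankel determinants

Put $z=i\sqrt r\,x$. Since $3tr^2=r+1$, the potential becomes

$$V(x)=(1-\gamma)\left(\tfrac14x^4-x^2\right)+\tfrac12\gamma x^2 .$$

In the scaling (1.3),

$$\gamma=4\varepsilon^2v+O(\varepsilon^4),\qquad N\frac{d\gamma}{dv}=\frac{1+O(\varepsilon^2)}{4\varepsilon}. \tag{3.1}$$

By Cauchy's theorem we may turn the rays back onto $\mathbb R\cup i\mathbb R$. They then carry the orientation and the function $\varrho$ of Section 2. Let $D_n$ be the Hankel determinant of $w=\varrho e^{-NV}$ on this cross, so that $\Delta_n=(i\sqrt r)^{n^2}D_n$.

Consider the RHP for a matrix $Y$, analytic off the cross and bounded at $0$, with

$$Y_+=Y_-\begin{pmatrix}1&w\\0&1\end{pmatrix},\qquad Y=\left(\mathbf 1+Y_1x^{-1}+O(x^{-2})\right)x^{n\sigma_3}. \tag{3.2}$$

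It is solvable exactly when $D_n\ne0$. In that case $Y_{11}=(i\sqrt r)^{-n}\pi_n(z)$ and $D_{n+1}/D_n=-2\pi i(Y_1)_{12}$; see [15] and [4, §3].

From now on, primes on functions of $x$ denote $x$-derivatives. Write $\mathsf W[M]=\frac12\operatorname{Tr}(\sigma_3M^{-1}M')$, and let $[\,\cdot\,]_{-1}$ denote the coefficient of $x^{-1}$ at infinity. We use the standard identity (cf. [2])

$$\partial_\gamma\ln D_n=-N\big[\partial_\gamma V\;\mathsf W[Y]\big]_{-1}. \tag{3.3}$$

To verify it, let $k_n=\frac1{2\pi i}(Y^{-1}Y')_{21}$ be the diagonal of the Christoffel–Darboux kernel. Jacobi's formula gives $\partial_\gamma\ln D_n=\int k_n\,\partial_\gamma w\,dx$. The function $\mathsf W[Y]$ decays at infinity and has the additive jump $-2\pi i\,k_nw$. It therefore equals $\int k_n(y)w(y)(x-y)^{-1}dy$, and (3.3) follows.

## 4. Steepest descent analysis of the RHP (3.2)

### 4.1 The $g$-function and the lenses

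We have $x=\varphi+\varphi^{-1}$ and $\ell=\frac12-\frac32\gamma$. With $g$ from (1.4), put

$$h=2g-V-\ell=2\ln\varphi-\frac{1-\gamma}4(\varphi^4-\varphi^{-4})-\frac\gamma2(\varphi^2-\varphi^{-2}).$$

For every complex $\gamma$ we have $h_++h_-=0$ on $(-2,2)$. Differentiation gives

$$h'=-\big((1-\gamma)x^2+\gamma\big)\sqrt{x^2-4},\qquad\partial_\gamma h=\tfrac14x(x^2-4)^{3/2}, \tag{4.1}$$

$$g'=x^{-1}+(2-\gamma)x^{-3}+(5-3\gamma)x^{-5}+\cdots. \tag{4.2}$$

Let $n=N+j$ and $T=e^{-N\ell\sigma_3/2}Ye^{-N(g-\ell/2)\sigma_3}$. Open lenses around $(-2,0)$ and $(0,2)$, with lips that meet the origin in the directions of the oblique rays of $\Sigma$. Define

$$\widehat T=T\begin{pmatrix}1&0\\\mp\varrho^{-1}e^{-Nh}&1\end{pmatrix}$$

in the upper and lower halves of the lenses, and $\widehat T=T$ elsewhere. Then $\widehat T=(\mathbf 1+O(x^{-1}))x^{j\sigma_3}$. Its jumps on $(-2,2)$, on the rest of the cross, and on the lips are respectively

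$$\begin{pmatrix}0&\varrho\\-\varrho^{-1}&0\end{pmatrix},\qquad\begin{pmatrix}1&\varrho e^{Nh}\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\\varrho^{-1}e^{-Nh}&1\end{pmatrix}. \tag{4.3}$$

For $\gamma=0$, (4.1) gives the following signs.

- $\Re h<0$ for real $|x|>2$.
- $\Re h(iy)=-\int_0^{|y|}\sigma^2\sqrt{\sigma^2+4}\,d\sigma<0$ for real $y\ne0$.
- The normal derivative of $\Re h$ on either shore of $(-2,2)$ is $x^2\sqrt{4-x^2}$, and $\Re h=\pm\frac23\Im x^3+O(x^5)$ near $0$ for $\pm\Im x>0$. So the lips can be chosen in $\{\Re h>0\}$.

Fix small disks $\mathbb D$ and $\mathbb D_{\pm2}$ centered at $0$ and $\pm2$. Outside them these strict inequalities persist for small complex $\gamma$. There the last two jumps in (4.3) are $\mathbf 1+O(e^{-c_1N(1+|x|^4)})$ for some $c_1>0$.

### 4.2 The outer and Airy parametrices

Define

$$P=\left(\frac{x-2}{x+2}\right)^{\sigma_2/4}\varphi^{j\sigma_3}\left(\frac{\varphi+i}{\varphi-i}\right)^{\theta\sigma_3},\qquad\text{where}\quad\left(\frac{x-2}{x+2}\right)^{\sigma_2/4}=\frac{\mathbf 1-\sigma_2/\varphi}{\sqrt{1-\varphi^{-2}}}. \tag{4.4}$$

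The function $(\varphi-i)/(\varphi+i)$ has positive real part. Its two boundary values have reciprocal moduli, with argument $-\frac\pi2$ on $(0,2)$ and $\frac\pi2$ on $(-2,0)$. By (1.2), $P$ therefore has the first jump in (4.3). It also has the normalization of $\widehat T$ at infinity.

By (4.1), the endpoints $\pm2$ are regular for small $\gamma$. The Airy parametrices of [13] thus provide matrices $P_{\pm2}$ with the jumps (4.3) in $\mathbb D_{\pm2}$, such that $P_{\pm2}P^{-1}=\mathbf 1+O(N^{-1})$ on $\partial\mathbb D_{\pm2}$.

For complex $\gamma$, the images of our contours in the local coordinates deviate from the model rays by angles $O(\gamma)$. Here and at the origin, we continue the model solutions analytically to these images. This preserves their jumps and their asymptotics.

## 5. Double scaling analysis away from the poles

In this section $j$ is fixed, and $v$ lies in a fixed compact set on which Problem 2.1 is solvable. We also assume $|d_j(v)|\ge c_0$ for a fixed $c_0>0$. All estimates are uniform under these assumptions.

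**Proposition 5.1.** *For large $N$ we have $D_n\ne0$, and*

$$\frac{D_{n+1}}{D_n}=2\pi e^{N\ell}\,\frac{d_{j+1}+O(\delta)}{d_j}, \tag{5.1}$$

$$Y_{11}=e^{Ng}P_{11}\,\frac{d_j-2i(-1)^ju_-\varphi^{-1}+d_{j+1}\varphi^{-2}+O(\delta)}{d_j(1+\varphi^{-2})},\qquad|\varphi|\ge\rho. \tag{5.2}$$

*If $j=0$, then also*

$$\partial_v\ln\big(e^{-N^2F}D_N\big)=\partial_v\ln\mathcal T_0+O(\delta). \tag{5.3}$$

The proof occupies the rest of this section.

### 5.1 Local analysis at the origin

For $\pm\Im x>0$ near $0$ we have $h=\pm(i\pi-2i\lambda)$, where

$$\lambda(x)=\frac12\int_0^x\big((1-\gamma)y^2+\gamma\big)\sqrt{4-y^2}\,dy .$$

The theorem of Chester, Friedman and Ursell [10] gives a conformal coordinate $\xi(x;\gamma)$, analytic in $\gamma$ and with $\xi'(0;0)=1$, in which $\lambda=\frac13\xi^3+\kappa(\gamma)\xi+\kappa_0(\gamma)$. By uniqueness and the oddness of $\lambda$, the coordinate $\xi$ is odd and $\kappa_0=0$. Differentiating at $x=0$ gives $\kappa=\gamma+O(\gamma^2)$. Hence

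$$N\lambda=\Theta(\zeta;\hat v),\qquad\zeta=\frac\xi{4\varepsilon},\qquad\hat v=\frac\kappa{4\varepsilon^2}=v+O(\varepsilon^2).$$

Write $x=2\sin y$. In the upper half of $\mathbb D$ we have $\varphi=ie^{-iy}$ and $(\varphi-i)/(\varphi+i)=-i\tan\frac y2$. In the lower half these equal $-ie^{iy}$ and $(i\tan\frac y2)^{-1}$. Substitution in (4.4) gives

$$P=E\Lambda Z,\qquad Z:=\mathcal B(\zeta;\hat v)e^{-Nh\sigma_3/2}=i^{-N\sigma_3}(\mp i\zeta)^{-\theta\sigma_3}Q_\pm, \tag{5.4}$$

where

$$\Lambda=i^{n\sigma_3}\varepsilon^{-\theta\sigma_3},\qquad E=E_0\left(\frac{2-x}{2+x}\right)^{\sigma_2/4}e^{-ijy\sigma_3}\left(\frac{4\tan(y/2)}\xi\right)^{-\theta\sigma_3},\qquad E_0=e^{i\pi\sigma_2/4}.$$

The matrix $E$ is analytic in $\mathbb D$, and its last factor is even in $x$. The local parametrix

$$P_0=E\Lambda\Psi(\zeta;\hat v)e^{-Nh\sigma_3/2}=E\Lambda\widehat\Psi\Lambda^{-1}E^{-1}P$$

has exactly the jumps (4.3) in $\mathbb D$.

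For any bounded matrix $X$ we have $\varepsilon^k\Lambda X\Lambda^{-1}=O(\varepsilon^{k-2}\delta)$. Let $\Phi=\Lambda(\mathbf 1+\Psi_1\zeta^{-1}+\Psi_2\zeta^{-2})\Lambda^{-1}$, with coefficients evaluated at $\hat v$. On a fixed annulus around $\partial\mathbb D$,

$$\Lambda\widehat\Psi\Lambda^{-1}=\Phi+O(\varepsilon\delta),\qquad\Phi^{\pm1}=\mathbf 1\pm B/\xi+O(\delta), \tag{5.5}$$

where, by (2.2) and (1.7),

$$B=4\varepsilon\Lambda\Psi_1(v)\Lambda^{-1}=-2i\big(\varepsilon H\sigma_3+(-1)^j(iu_+\sigma_2+u_-\sigma_1)\big).$$

The matrix $B$ is bounded, but it need not be small. It is, however, almost nilpotent. With $\dot B=\partial_vB$,

$$B^2,\ B\dot B,\ \dot BB=O(\delta). \tag{5.6}$$

In calculations of accuracy $O(\delta)$ we may set $\gamma=0$ in $E$ and $\xi$. Then $1/\xi=1/x+O(x)$ and $E=E_0S(x)$, where

$$S=\mathbf 1+Ax+O(x^2),\qquad A=-\tfrac14\sigma_2-\tfrac{ij}2\sigma_3 .$$

The matrices $A$ and $B$ are traceless, and

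$$AB+BA=\operatorname{Tr}(AB)\,\mathbf 1,\qquad\operatorname{Tr}(AB)=1-d_j. \tag{5.7}$$

### 5.2 The correction to the outer parametrix

**Problem 5.1.** Find invertible analytic matrices $R_{\rm in}$ in $\mathbb D$ and $R_{\rm out}$ outside $\mathbb D$, with $R_{\rm out}(\infty)=\mathbf 1$ and $R_{\rm out}=R_{\rm in}E\Phi E^{-1}$ on $\partial\mathbb D$.

Put $L=B/d_j$ and consider $E_0(\mathbf 1+L/x)S(x)(\mathbf 1-B/\xi)$. Its polar part at $0$ is

$$E_0\big[-LB\,x^{-2}+(L-B-LAB)\,x^{-1}\big].$$

By (5.7), $L-B-LAB=B^2A/d_j$. So the polar part is $O(\delta)$ on the annulus, by (5.6).

Let $G^0$ be the regular part. It is bounded, and $\det G^0=1+O(\delta)$ on $\partial\mathbb D$, hence in $\mathbb D$. The pair

$$R^0_{\rm out}=\mathbf 1+\frac{E_0LE_0^{-1}}x,\qquad R^0_{\rm in}=G^0E^{-1}$$

is bounded with bounded inverses. It satisfies the jump up to a factor $\mathbf 1+O(\delta)$ that is analytic on the annulus. The small norm theorem now shows that Problem 5.1 is solvable, with

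$$R=(\mathbf 1+O(\delta))R^0. \tag{5.8}$$

Both parts of $R$ extend to a smaller annulus around $\partial\mathbb D$ with the same estimate, which may therefore be differentiated.

**Error analysis.** Write $\widehat T=\mathcal EM$, where $M=R_{\rm out}P$ outside the three disks, $M=R_{\rm out}P_{\pm2}$ in $\mathbb D_{\pm2}$, and $M=R_{\rm in}P_0$ in $\mathbb D$.

The jump of $\mathcal E$ is $\mathbf 1+O(\varepsilon\delta)$ on $\partial\mathbb D$ by (5.5). It is $\mathbf 1+O(N^{-1})$ on $\partial\mathbb D_{\pm2}$, and exponentially close to $\mathbf 1$ elsewhere. Since $N^{-1}=O(\varepsilon\delta)$, the matrix $\mathcal E$ exists and equals $\mathbf 1+O(\varepsilon\delta)$. Each coefficient of its expansion at infinity is also $O(\varepsilon\delta)$. In particular $Y$ exists, so $D_n\neq0$.

**Computation of the norms and polynomials.** We have $E_0\sigma_3E_0^{-1}=-\sigma_1$ and $E_0\sigma_1E_0^{-1}=\sigma_3$. The first row of $E_0BE_0^{-1}$ is therefore

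$$\big(-2i(-1)^ju_-,\ \ i(d_{j+1}-d_j)\big). \tag{5.9}$$

By (4.4), the $(1,2)$ entry of $Px^{-j\sigma_3}$ is $i/x+O(x^{-2})$. So (5.8) and (5.9) give

$$(Y_1)_{12}=e^{N\ell}\big(i\,d_{j+1}/d_j+O(\delta)\big),$$

which is (5.1).

Take the disks and lenses inside $\{|\varphi|<\rho\}$. For $|\varphi|\ge\rho$ we have $Y_{11}=e^{Ng}(\mathcal ER_{\rm out}P)_{11}$ and $P_{21}/P_{11}=-i/\varphi$. Together with (5.8), (5.9) and $x=\varphi+\varphi^{-1}$, this gives (5.2).

### 5.3 Computation of the Hankel determinant

Let $j=0$. Near infinity,

$$\mathsf W[Y]=Ng'+\mathsf W[\widehat T],\qquad\mathsf W[\widehat T]=O(x^{-2}),\qquad\partial_\gamma V=-\partial_\gamma h+O(1).$$

Since $\partial_\gamma V=-\frac14x^4+\frac32x^2$, formula (4.2) gives $[\partial_\gamma V\,g']_{-1}=\frac74-\frac34\gamma=-\partial_\gamma F$. From (3.3) and the estimate on $\mathcal E$ we obtain

$$\partial_v\ln\big(e^{-N^2F}D_N\big)=N\frac{d\gamma}{dv}\Big(\big[\partial_\gamma h\;\mathsf W[R_{\rm out}P]\big]_{-1}+O(\varepsilon\delta)\Big). \tag{5.10}$$

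Both $\partial_\gamma h$ and $\mathsf W[R_{\rm out}P]$ change sign across $(-2,2)$. Their product is bounded at $\pm2$, by (4.1) and (4.4). It is thus analytic outside $\mathbb D$, and its coefficient of $x^{-1}$ is an integral over $\partial\mathbb D$.

On $\partial\mathbb D$ we have $R_{\rm out}P=G\Phi\Lambda Z$, where $G=R_{\rm in}E$ is analytic in $\mathbb D$. We also have

$$\partial_\gamma h=\mp2i\omega,\qquad\omega=x(1-x^2/4)^{3/2},\qquad Q_\pm\sigma_3Q_\pm^{-1}=\pm\sigma_3 .$$

The factor $Z$ contributes a multiple of $\omega\xi'/\xi$, which is analytic in $\mathbb D$. By (3.1), the right side of (5.10) therefore equals $(1+O(\varepsilon^2))(I_1+I_2)+O(\delta)$, where

$$I_1=\frac{-i}{4\varepsilon}\oint_{\partial\mathbb D}\omega\operatorname{Tr}(\sigma_3\Phi^{-1}\Phi')\frac{dx}{2\pi i},\qquad I_2=\frac{-i}{4\varepsilon}\oint_{\partial\mathbb D}\omega\operatorname{Tr}(\Phi\sigma_3\Phi^{-1}G^{-1}G')\frac{dx}{2\pi i}.$$

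In $I_1$ the conjugation by $\Lambda$ drops out, and

$$\operatorname{Tr}(\sigma_3\Phi^{-1}\Phi')=\big(iH(\hat v)\zeta^{-2}+\text{const}\cdot\zeta^{-3}+O(\zeta^{-4})\big)\zeta'.$$

The middle term has no residue, because $\omega$ and $\xi$ are odd. Thus $I_1=H+O(\varepsilon^2)$.

For $I_2$, formula (2.3) gives

$$\Phi\sigma_3\Phi^{-1}=\sigma_3+\frac{\text{const}}\xi-\frac{4i\varepsilon\dot B}{\xi^2}+O(\varepsilon\delta).$$

After multiplication by $\omega$, the first two terms are analytic in $\mathbb D$. Hence

$$I_2=-\operatorname{Tr}\big(\dot B\,G^{-1}G'\big)\big|_{x=0}+O(\delta).$$

By (5.8), $G=E_0(\mathbf 1+L/x)S(\mathbf 1-B/\xi)+O(\delta)$ on the annulus. Using (5.6) we find there

$$G^{-1}G'=\Big(\mathbf 1+\frac B\xi\Big)\Big(S^{-1}S'-\frac{S^{-1}LS}{x^2}\Big)\Big(\mathbf 1-\frac B\xi\Big)+\frac{B\xi'}{\xi^2}+O(\delta).$$

In the trace against $\dot B$, every term in which $\dot B$ is adjacent to $B$ or $L$ is $O(\delta)$. So

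$$\operatorname{Tr}(\dot BG^{-1}G')=\operatorname{Tr}\Big(\dot B\big(S^{-1}S'-x^{-2}S^{-1}LS\big)\Big)+O(\delta).$$

Average over $\partial\mathbb D$. The left side gives its value at $0$, and the right side gives its constant Laurent coefficient. In the $x^2$ coefficient of $S^{-1}LS$, only $-ALA$ does not place $L$ next to $\dot B$. With (5.7) we get

$$-I_2=\operatorname{Tr}(\dot BA)+\operatorname{Tr}(\dot BALA)+O(\delta)=\operatorname{Tr}(\dot BA)\Big(1+\frac{1-d_0}{d_0}\Big)+O(\delta)=-\frac{\partial_vd_0}{d_0}+O(\delta).$$

Therefore $I_1+I_2=\partial_v\ln(\tau d_0)+O(\delta)$. This proves (5.3) and completes the proof of Proposition 5.1. **Q.E.D.**

## 6. Analysis near the poles: triple scaling limit

### 6.1 Choice of a circle

**Lemma 6.1.** *There are finitely many circles enclosing $K$, on which Problem 2.1 is solvable, and a constant $c_0>0$ with the following property. For every large $N$, on one of these circles $|d_j|\ge c_0$ for all $|j|\le J+2$.*

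**Proof.** If $|\Re\theta|<\frac12$, then $d_j\to1$ on any circle that avoids the discrete set of Lemma 2.1, and one circle suffices.

Let $\Re\theta=\frac12$, and suppose first that $p$ is not constant. Then $d_j=1+(-1)^j\eta p+O(\varepsilon)$, with $\eta$ as in Theorem 1.2(c). For each $\eta_0$ of modulus $\frac12$, choose a circle that avoids the discrete set of Lemma 2.1 and the zeros of $1-\eta_0^2p^2$. It serves for all $\eta$ near $\eta_0$. By compactness, finitely many circles suffice.

It remains to show that $p$ is constant only for the excluded traffics. If $p$ is constant, then $p\neq0$ because $\theta\ne0$. Equations (1.5) give $q=-v/(2p)$ and $\theta=\frac12$. This determines $\mathcal A$ up to conjugation by a constant diagonal matrix.

The entries $\varrho_2^{-1}$ and $\varrho_3$ in (2.1) are consecutive Stokes multipliers of $\mathcal A$, and their product is invariant under that conjugation. So at most one choice of traffics with $\Re\theta=\frac12$ has constant $p$.

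For $\vec\varrho\propto(1,-1,-1,1)$ all even moments vanish, so $D_N\equiv0$ for odd $N$. If $p$ were not constant there, the circles just constructed and Proposition 5.1 would give $D_N\not\equiv0$ for large odd $N$. Hence this is the one choice with constant $p$. **Q.E.D.**

### 6.2 Proof of Theorem 1.1

Let $\Gamma$ be the circle given by Lemma 6.1. Integrating (5.3) along arcs of $\Gamma$ from a base point gives

$$e^{-N^2F}D_N=C_N\mathcal T_0(1+O(\delta))\quad\text{on }\Gamma,$$

with a constant $C_N\neq0$. Define

$$\widehat{\mathcal T}_j=C_N^{-1}(2\pi e^{N\ell})^{-j}e^{-N^2F}D_{N+j}.$$

Repeated use of (5.1) gives $\widehat{\mathcal T}_j=\mathcal T_j+O(\delta)$ on $\Gamma$, for $|j|\le J+1$. For large $N$, both $\widehat{\mathcal T}_j$ and $\mathcal T_j$ are holomorphic in the closed disk bounded by $\Gamma$. By the maximum principle the estimate holds in that whole disk. This proves (1.8).

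The product $D_nY_{11}$ is a determinant built from the moments, so it is holomorphic in $v$ even where $D_n=0$. The same is therefore true of

$$(1+\varphi^{-2})\,\widehat{\mathcal T}_j\,Y_{11}e^{-Ng}/P_{11}.$$

By (5.2), on $\Gamma$ this function equals

$$\mathcal T_j-2i(-1)^j\mathcal W\varphi^{-1}+\mathcal T_{j+1}\varphi^{-2}+O(\delta).$$

The maximum principle extends this estimate inside $\Gamma$, which proves (1.9).

The formulas for $\mathbf h_n$ and $\alpha_n$ follow from (1.8). The error in the numerator of (1.9) is holomorphic in $\varphi^{-1}$. By Cauchy's estimate, the coefficient of $x^{n-1}$ in $Y_{11}$ is

$$b_n=2i\theta-2i(-1)^j\,\frac{\mathcal W+O(\delta)}{\widehat{\mathcal T}_j}.$$

The recurrence relation gives $\beta_n=i\sqrt r\,(b_n-b_{n+1})$. This is the last formula in (1.10). **Q.E.D.**

### 6.3 Proof of Theorem 1.2 and Corollary 1.3

Let $|\Re\theta|<\frac12$ and put $\mu=\varepsilon^{1-2|\Re\theta|}$. Then $\varepsilon\le\mu$ and $\delta\le\mu^2$. By Lemma 2.2, the values of $\tau p$ and $\tau q$ at $v_p$ are $c\,\tau'(v_p)$ and $c^{-1}\tau'(v_p)$. For $v-v_p=O(\mu)$, Taylor's formula gives

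$$\begin{aligned}
\mathcal T_j+O(\delta)&=\tau'(v_p)\big[v-v_p+2j\varepsilon+(-1)^j\varepsilon\cosh\chi+O(\mu^2)\big],\\
\mathcal W+O(\delta)&=\tau'(v_p)\big[\varepsilon\sinh\chi+O(\mu^2)\big].
\end{aligned} \tag{6.1}$$

Formulas (1.9) and (1.10) are unchanged when all these quantities are divided by a common factor.

In case (a), $\mu=\varepsilon$ and $v-v_p=\varepsilon s$. Dividing (6.1) by $\varepsilon\tau'(v_p)$ gives the claim.

In case (b), $v-v_p=\frac12\varepsilon e^{\pm\chi}s$, and $|\varepsilon e^{\pm\chi}|$ is a constant multiple of $\mu$. Divide (6.1) by $\frac12\varepsilon e^{\pm\chi}\tau'(v_p)$. The result is $s+(-1)^j$ and $\pm1$, with error $O(\mu+\varepsilon/\mu)=O(\delta_*)$.

In case (c), $\delta=\varepsilon$, and uniformly on $K$

$$\mathcal T_j=\tau+(-1)^j\eta\,\tau p+O(\varepsilon),\qquad\mathcal W=\eta\,\tau p+O(\varepsilon).$$

Substitute these in (1.10) and use $r=2+O(\varepsilon^2)$. At a pole, $\tau(1\pm\eta p)=\pm\eta c\,\tau'(v_p)\ne0$. This proves Theorem 1.2.

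For the corollary, note that $\widehat{\mathcal T}_j=\tau+O(\mu)$ on $K$. By Hurwitz's theorem, $\widehat{\mathcal T}_j$ has one simple zero near each $v_p$ and no others. At this zero $\tau=O(\mu)$, so $v-v_p=O(\mu)$. Its position then follows from (6.1). **Q.E.D.**

**Remark 6.1.** For the excluded traffics $\vec\varrho\propto(1,-1,-1,1)$ and even $N$, the substitution $y=x^2$ turns $D_N$ into plus or minus the square of a Gaussian Hankel determinant of size $N/2$. Up to a factor independent of $t$,

$$D_N=\exp\left[N^2\left(\frac{(2-3\gamma)^2}{4(1-\gamma)}-1-\frac14\ln(1-\gamma)\right)\right]=\exp\left[N^2F+\frac{v^3}{12}+O(\varepsilon^2)\right].$$

In this case $p$ is constant and $pq=-v/2$, so (1.6) gives $\tau=e^{v^3/12}$. The exact solution thus agrees with (1.8), and it checks $F$ and the scaling (1.3) independently.

**Remark 6.2.** A solution of Painlevé II that is neither rational nor of Airy type has infinitely many poles of each residue [17]. Applied to $p'/p$, or to $p=q$ when $\theta=0$, this shows that $\tau$ has infinitely many zeros for all traffics covered by Theorem 1.1. So the spikes of Theorem 1.2(a) and (b) always occur.
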